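# Zero one laws for sparse random graphs with recursion and linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_n^\alpha$ be the random graph, or uniform hypergraph, with edge probability $n^{-\alpha}$. We extend existential finite-variable infinitary logic by quantifiers for linear equations over any ring, for linear programming, and for tractable constraint satisfaction problems. Every sentence of this logic has a threshold exponent, determined by the local density of its finite models. Every universal closure of a formula satisfies the zero one law for all but finitely many $\alpha$.

## 0. Introduction

Shelah and Spencer [ShSp] proved the first order 0–1 law for edge probability $n^{-\alpha}$, $\alpha$ irrational. Shelah [Sh467, Sh517] recast the proof in terms of strong extensions and a closure operation, and carried it over to the probabilities $|i-j|^{-\alpha}$. But first order logic cannot say that a graph is connected, that a process percolates, or that a system of equations is solvable. One would like a 0–1 law covering such properties.

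For constant edge probability, recursion causes no difficulty [KV92]. For $n^{-\alpha}$ with $0<\alpha<1$ the situation is different. Infinitary logic with $k$ variables obeys the law when $\alpha<1/(k-1)$ [Mc], but at each irrational $\alpha$ the law fails for large $k$. It also fails for fixed point logic [Sh1061, Sh1062]. Golshani, Mirabi and Shelah [GMS] get failure from a single path quantifier when $\alpha$ is a quadratic irrational.

Thresholds for recursive and algebraic properties have therefore been studied one family at a time. The work closest to ours concerns:

- graph bootstrap percolation, whose exponent was expressed as an infimum of densities by Kolesnik, Makai, Nenadov, Pérez-Giménez, Prałat and Zhukovskii [KMN];
- the span modulo 2 of the copies of a fixed graph [DHK, DK];
- integral homology of random complexes [HKP, IH];
- fractional clique decompositions [MS, JS].

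Our aim is a theorem for a whole logic. Let $d_K(H)$ be the largest ratio of edges to vertices among subgraphs of $H$ with at most $K$ vertices. We prove that the threshold exponent of any sentence $\psi$ of the logic in §1 is $1/\rho(\psi)$, where
$$\rho(\psi)=\sup_K\ \inf\{d_K(H): H\models\psi\}.$$
For the sentence "there is a copy of $F$" this is the classical exponent [Bo]. In general the models $H$ may be large and only locally sparse, so they need not occur in the random graph.

The idea is to replace an embedding of $H$ by a *signed embedding*. This gives each small closed subset of $H$ an integer combination of its embeddings, compatibly with restriction. Linear identities are preserved by signed embeddings. To construct them we prove an amalgamation theorem over $\mathbb Z$ (3.2). The obstruction to amalgamation is a supermodular function of the edges, so its expectation can only increase if edges are drawn in clusters. We choose clusters that make the graph algebraic, and then characters show that the obstruction vanishes.

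The paper is arranged as follows. In §1 we define the logic and state the theorem. In §2 we treat the closure. In §3 and §4 we prove amalgamation with integer weights and with positive weights. In §5 we deduce the theorem and discuss what remains open.

**Notation 0.1.**

- $r\ge2$ is fixed, and "graph" means finite $r$-uniform hypergraph. Nothing is lost by thinking of $r=2$.
- Sets of vertices are identified with induced subgraphs, and embeddings preserve both edges and non-edges.
- $e(A)$ is the number of edges of $A$. Models are finite and non-empty.
- $\mathcal M_n^\alpha$ has vertex set $[n]$, and each $r$-set is an edge independently with probability $n^{-\alpha}$. Here $\alpha>0$ may be rational.
- "Almost surely" means with probability tending to 1. A quantity is *negligible* if it is $O(\exp(-n^c))$ for some $c>0$.

## 1. The logic

**Definition 1.1.**

(1) An *unknown* over a graph is a formal expression $u(\bar a)$, where $u$ is a symbol of some arity, possibly 0, and $\bar a$ is a tuple of vertices.

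(2) A *linear term* over a ring $R$ is a finite sum $\theta=\sum_j c_ju_j(\bar x_j)$ with $c_j\in R$. An assignment $s$ of vertices to the variables turns it into an element $\theta[s]$ of the free left $R$-module on the unknowns.

(3) Let $\mathbf T$ be a finite structure with finitely many relations. A *$\mathbf T$-term* is an expression $\theta=P(u_1(\bar x_1),\dots,u_m(\bar x_m))$, where $P$ is a relation of $\mathbf T$. Then $\theta[s]$ is a constraint on maps from the unknowns to $\mathbf T$.

(4) $\mathbf T$ has *cohomological width at most $k$* if a finite set of $\mathbf T$-constraints is solvable whenever the following holds. There is a non-empty set $\mathcal S$ of partial solutions, each on at most $k$ unknowns, such that for each $h_0\in\mathcal S$ there are integer weightings $\omega_U$ of the maps $U\to\mathbf T$, for all $|U|\le k$, satisfying:

- each $\omega_U$ is supported on $\mathcal S$;
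- $\omega_U$ is the marginal of $\omega_{U'}$ when $U\subseteq U'$;
- $\omega_{\operatorname{dom}h_0}$ is the unit weight at $h_0$.

The condition in (4) is acceptance by Ó Conghaile's cohomological $k$-consistency algorithm [OC].

**Definition 1.2.** The formulas of $\mathbb L^k$ use the variables $x_1,\dots,x_k$ and symbols $u$ of arity at most $k$. They are generated as follows.

(a) Atomic formulas (edge and equality) and their negations are formulas.

(b) Formulas are closed under $\exists x_i$ and under arbitrary conjunctions and disjunctions.

(c) A *system* $\Sigma$ consists of a tuple $\bar y$ of variables, which it binds, and finitely many pairs $(\varphi_i,\theta_i)$ of a formula and a term. Put
$$\Sigma[M,s]=\{\theta_i[s']: s'\text{ arises from }s\text{ by reassigning }\bar y,\ \ M\models\varphi_i[s']\}.$$
The following are formulas.

- ($\alpha$) $\ell\in\operatorname{span}_R\Sigma$, where $\ell$ and the $\theta_i$ are linear terms over $R$. It says that $\ell[s]$ is an $R$-linear combination of $\Sigma[M,s]$.
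- ($\beta$) $\ell\in\operatorname{cone}\Sigma$. This is the same with $R=\mathbb R$ and non-negative coefficients in the combination.
- ($\gamma$) "$\Sigma$ is unsolvable", where the $\theta_i$ are $\mathbf T$-terms and $\mathbf T$ has cohomological width at most $k$. It says that $\Sigma[M,s]$ has no solution.

Let $\mathbb L=\bigcup_k\mathbb L^k$.

**Remark 1.3.** Clauses (a) and (b) give the existential infinitary logic of [KV95], with negated atoms allowed. As there, the stages of a positive recursion can be written with boundedly many variables. So $\mathbb L$ contains Datalog, and allows recursion through clause (c). Clause ($\alpha$) is a version, for equations of bounded length, of the solvability quantifiers of [DGH].

Universal closures of $\mathbb L$-formulas express connectivity, $F$-bootstrap percolation, and "every 4-cycle is an integer combination of boundaries of triangles". Sentences of $\mathbb L$ express that a Ramsey property has a Nullstellensatz or Sherali–Adams proof of a given degree.

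**Theorem 1.4.**

(1) Let $\psi$ be a sentence of $\mathbb L$, and define $\rho(\psi)\in[0,\infty]$ as above. Then
$$\lim_n\operatorname{Prob}(\mathcal M_n^\alpha\models\psi)=\begin{cases}1&\text{if }\alpha\rho(\psi)<1,\\0&\text{if }\alpha\rho(\psi)>1.\end{cases}$$

(2) Let $\chi$ be a finite Boolean combination of sentences $\forall\bar x\,\psi(\bar x)$ with $\psi\in\mathbb L$. Outside a finite set of values of $\alpha$, the limit of $\operatorname{Prob}(\mathcal M_n^\alpha\models\chi)$ exists, equals 0 or 1, and is locally constant in $\alpha$.

A recent theorem [UA] says that every finite $\mathbf T$ with a Taylor polymorphism has finite cohomological width. That paper also reports an announcement of this result by Peng and Wu. By [Bu, Zh], these $\mathbf T$ have polynomial time constraint satisfaction problems, and all others have NP-complete ones. We use [UA] only for the following immediate consequence of 1.4(1).

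**Conclusion 1.5.** Let $\mathbf T$ have a Taylor polymorphism, and let $\Sigma$ be a system of $\mathbf T$-terms without free variables. There is $\alpha^*\in[0,\infty]$ such that:

- for $\alpha<\alpha^*$, $\Sigma$ is almost surely unsolvable on $\mathcal M_n^\alpha$;
- for $\alpha>\alpha^*$, there is $K$ such that $\Sigma$ is solvable on every $H$ with $d_K(H)\le1/\alpha$, and hence almost surely on $\mathcal M_n^\alpha$.

## 2. Strong extensions and the closure

Fix $\alpha$ and write $\mathcal M_n=\mathcal M_n^\alpha$. The notions in 2.1 come from [ShSp, BlSh, Sh467].

**Definition 2.1.** Put $\delta(A)=|A|-\alpha e(A)$. Write $A\le_sB$ if $A\subseteq B$ and $\delta(C)>\delta(A)$ whenever $A\subsetneq C\subseteq B$. Let $\mathcal K=\{B:\emptyset\le_sB\}$ and $\mathcal L(B)=\{A:A\le_sB\}$.

**Fact 2.2.**

(1) If $A\le_sB$ and $X\subseteq B$, then $A\cap X\le_sX$.

(2) The relation $\le_s$ is transitive.

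(3) $\mathcal L(B)$ is closed under intersections. For $A\in\mathcal L(B)$ we have $\mathcal L(A)=\{C\in\mathcal L(B):C\subseteq A\}$.

*Proof.* The function $\delta$ is submodular. So for $A\cap X\subsetneq C\subseteq X$ we have $\delta(C)-\delta(A\cap X)\ge\delta(A\cup C)-\delta(A)>0$, proving (1). If $A\le_sB\le_sD$ and $A\subsetneq C\subseteq D$, then $\delta(C)\ge\delta(C\cap B)\ge\delta(A)$, and one inequality is strict. This proves (2), and (3) follows. ∎

The next claim is a form of Spencer's extension count [Sp]. We include a proof because we need the error term.

**Claim 2.3.** Let $A\le_sD$. For some $c>0$, almost surely every injection $f:A\to[n]$ has
$$(1\pm n^{-c})\,n^{\delta(D)-\delta(A)}$$
injective extensions to $D$ that preserve all edges and non-edges not contained in $A$.

*Proof.* Assume $A\ne D$. Put $\Delta=\delta(D)-\delta(A)$, and let $\varepsilon>0$ be the minimum of $\delta(C)-\delta(A)$ over $A\subsetneq C\subseteq D$. For fixed $f$ the count is a sum of indicators $Y=\sum_gI_g$, with mean $(1+O(n^{-1}+n^{-\alpha}))n^\Delta$.

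Expand $\mathbb E(Y-\mathbb EY)^{2j}$ over tuples $(g_1,\dots,g_{2j})$. A term vanishes unless each $g_i(D\setminus A)$ meets another such set. In that case the maps can be ordered so that at least $j$ of these sets meet an earlier one. The term has absolute value at most $4^jn^{-\alpha m}$, where $m$ is the number of distinct edges required.

Let $C_i$ consist of $A$ and the vertices whose images under $g_i$ were used earlier. Then $m\ge\sum_i(e(D)-e(C_i))$. So each of the boundedly many overlap patterns contributes
$$O\Big(\prod_i n^{\delta(D)-\delta(C_i)}\Big)=O(n^{2j\Delta-j\varepsilon}).$$
Hence $\operatorname{Prob}(|Y-\mathbb EY|>n^{\Delta-\varepsilon/4})=O(n^{-j\varepsilon/2})$. Take $j$ large and sum over $f$. ∎

A gap between two densities keeps closures bounded. Related arguments are familiar in proof complexity [AR, At].

**Context 2.4.** Let $\beta>\alpha$ and $k\ge1$. Put $t=3k^2$, $\gamma=1-\alpha/\beta$ and $K=\lceil2t/\gamma\rceil$. Let $H$ be a graph with $d_K(H)\le1/\beta$. Call $A\subseteq H$ *closed* if $|A|\le K$, $\delta(A)\le t$, and $A\le_sC$ whenever $A\subseteq C\subseteq H$ and $|C|\le K$.

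**Claim 2.5.**

(1) The empty set is closed, and closed sets belong to $\mathcal K$.

(2) If $B$ is closed, its closed subsets are exactly the members of $\mathcal L(B)$.

(3) Every $X\subseteq H$ with $|X|\le t$ lies in a least closed set $\operatorname{cl}(X)$.

*Proof.* For $|X|\le K$ we have $\delta(X)\ge\gamma|X|$. This gives (1). It also shows that $|X|\le K$ and $\delta(X)\le t$ imply $|X|\le K/2$.

For (2), a closed subset of $B$ is in $\mathcal L(B)$ by definition. Conversely let $A\le_sB$, so that $\delta(A)\le t$. Suppose $C\supsetneq A$, $|C|\le K$ and $\delta(C)\le\delta(A)$. Then $|B\cup C|\le K$, so $A\le_sB\le_sB\cup C$, a contradiction.

For (3), among supersets of $X$ of size at most $K$ choose a maximal one of minimum $\delta$. It is closed. If $A$ and $B$ are closed, then $A\le_sA\cup B$. So $A\cap B\le_sB$, and $A\cap B$ is closed by (2). ∎

## 3. Integral amalgamation

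Fix a non-empty $B\in\mathcal K$, and put $\mathcal L=\mathcal L(B)$ and $N=|\mathcal L|$.

**Definition 3.1.** A *presheaf* $F$ assigns an abelian group $F(A)$ to each $A\in\mathcal L$, with functorial restriction maps $F(A)\to F(C)$ for $C\subseteq A$. A family of elements is *compatible* if it respects the restrictions. We call $F$ *flabby* if, for every $D\in\mathcal L$, each compatible family indexed by $\mathcal L(D)\setminus\{D\}$ consists of the restrictions of some element of $F(D)$.

Let $X_A$ be the set of embeddings of $A$ into $\mathcal M_n$. The free abelian groups $\mathbb Z[X_A]$ form a presheaf $\mathbb Z[X]$. Its elements are integer weightings of embeddings, and restriction takes marginals.

**Main Lemma 3.2.** Except with negligible probability, $\mathbb Z[X]$ is flabby.

For complete hosts, statements of this kind go back to integral designs [GJ, Wi]; see also [CZ]. We first prove a partite version.

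**Claim 3.3.** Fix disjoint sets $V_b\subseteq[n]$, for $b\in B$, each of size at least $n/(2|B|)$. The presheaf spanned by the embeddings that send each $b$ into $V_b$ is flabby, except with negligible probability. The bound is uniform in the sets $V_b$.

The proof takes 3.4–3.8.

**Context 3.4.** Let $\mathcal E$ consist of all singletons and all $r$-subsets of $B$. Fix a large constant $d$ and a prime $q\in[n^{1/d},8n^{1/d}]$, and put $\Gamma=\mathbb F_q^d$. Let $a_\sigma=\lfloor\alpha d\rfloor+1$ if $\sigma$ is an edge of $B$, and let $a_\sigma=1$ for all other $\sigma\in\mathcal E$.

Given arbitrary relations $E_\sigma\subseteq\Gamma^\sigma$, for $\sigma\in\mathcal E$, put
$$Y_A=\{x\in\Gamma^A: x|_\sigma\in E_\sigma\text{ for all }\sigma\in\mathcal E\text{ with }\sigma\subseteq A\}.$$
Define integers $m_A$ recursively by $|Y_A|=\sum_{C\in\mathcal L(A)}m_C$.

For $D\in\mathcal L$, with $A$ ranging over $\mathcal L(D)\setminus\{D\}$, put
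$$W_D=\bigoplus_A\mathbb Z[\Gamma^A],\qquad L_D=\operatorname{span}_{\mathbb Z}\{(x|_A)_A:x\in Y_D\}\subseteq W_D,\qquad w_D=\sum_Am_A.$$
Let $\tau_D$ be $\log_2$ of the order of the prime-to-$q$ torsion subgroup of $W_D/L_D$.

As in [HKP], we bound torsion by minors. The order of the torsion subgroup divides every minor of size $\operatorname{rank}L_D$ of the generating matrix. That is a 0–1 matrix with at most $N$ ones in each row. So $0\le\tau_D\le J$, where $J=\operatorname{rank}(W_D)\log_2N$. Define
$$\Phi_D=(2J+1)(w_D-\operatorname{rank}L_D)+\tau_D .$$
For all relations, $|\Phi_D|\le n^{O(1)}$.

**Claim 3.5.** If $d$ and then $n$ are large enough, there are linear maps $h_\sigma:\Gamma^\sigma\to\mathbb F_q^{a_\sigma}$ such that:

$(*)$ For each $A\in\mathcal L$, the coordinate forms of all $h_\sigma$ with $\sigma\not\subseteq A$ are linearly independent even after the variables indexed by $A$ are set to zero.

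*Proof.* Treat the coefficients of the $h_\sigma$ as indeterminates. Fix $A$. Let $\mathcal E'$ be a non-empty collection of sets $\sigma\not\subseteq A$, and put $C=A\cup\bigcup\mathcal E'$. Since $\delta(C)>\delta(A)$, for large $d$ we have
$$\sum_{\sigma\in\mathcal E'}a_\sigma\le\alpha d\,(e(C)-e(A))+|\mathcal E|\le d\,|C\setminus A|.$$
By Hall's theorem, the forms in $(*)$ can be matched to distinct variables that occur in them and are not indexed by $A$. The corresponding minor is a non-zero polynomial over $\mathbb F_q$. The product of these minors over all $A$ has bounded degree, so for large $q$ it does not vanish at some point. ∎

Partition $\mathbb F_q$ into $\lfloor q/N\rfloor$ intervals, each of at least $N$ consecutive residues. A product of such intervals is a *brick*.

**Claim 3.6.** Suppose $E_\sigma=h_\sigma^{-1}(C_\sigma)$ for every $\sigma$, where $C_\sigma\subseteq\mathbb F_q^{a_\sigma}$ contains a brick. Then $\Phi_D=0$ for all $D\in\mathcal L$.

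*Proof.* By the Smith normal form, it suffices to show that the generating matrix of $L_D$ has rank $w_D$ over every field $\mathbb K$ of characteristic different from $q$. We may assume that $\mathbb K$ contains a primitive $q$-th root of unity $\zeta$. Below, $\sigma\subseteq D$ and $A\in\mathcal L(D)$.

Any $N$ or fewer distinct characters $\zeta^\psi$ of $\mathbb F_q^{a_\sigma}$ are linearly independent on $C_\sigma$. Indeed, at most $N$ frequencies occur in each coordinate. The corresponding one-variable characters are independent on an interval, by Vandermonde, and so their products are independent on a brick.

Let $U_A\subseteq\mathbb K^{Y_D}$ be the space of functions depending only on $x|_A$. By $(*)$ the restriction $Y_D\to Y_A$ is onto, so $\dim U_A=|Y_A|$. The rank we want is $\dim\sum_{A\ne D}U_A$. We shall find a basis of $\mathbb K^{Y_D}$ such that

(i) each $U_A$ is spanned by the basis vectors it contains;

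(ii) a basis vector lying in $U_A$ and in $U_{A'}$ lies in $U_{A\cap A'}$.

This suffices. Each basis vector then lies in $U_A$ for a least $A$. By the recursion defining $m_A$, exactly $m_A$ vectors have least set $A$. So the rank is $w_D$.

Let $R$ be the space of linear forms on $\Gamma^D$ spanned by the coordinates of the $h_\sigma$. For a coset $\kappa$ of $R$, let $U_A^\kappa$ be spanned by the functions $\zeta^\xi$ with $\xi\in\kappa$ involving only variables indexed by $A$. The common kernel of the $h_\sigma$ acts on $Y_D$ by translation. It acts on the spaces $U_D^\kappa$ by distinct characters. Hence $U_A=\bigoplus_\kappa U_A^\kappa$, and we may treat each $\kappa$ separately.

Fix $\xi_0\in\kappa$. By $(*)$ for the empty set, $(h_\sigma)_\sigma$ maps $Y_D$ onto $\prod_\sigma C_\sigma$. So division by $\zeta^{\xi_0}$ identifies $U_D^\kappa$ with $\bigotimes_\sigma\mathbb K^{C_\sigma}$.

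Suppose $U_A^\kappa\ne0$, and consider the forms $\xi_0+\sum_\sigma\psi_\sigma h_\sigma$ that involve only $A$. By $(*)$, the component $\psi_\sigma$ has a uniquely determined value $\psi_{A,\sigma}$ if $\sigma\not\subseteq A$. It is arbitrary if $\sigma\subseteq A$. Thus
$$U_A^\kappa=\bigotimes_{\sigma\subseteq A}\mathbb K^{C_\sigma}\ \otimes\ \bigotimes_{\sigma\not\subseteq A}\mathbb K\,\zeta^{\psi_{A,\sigma}}.$$
For each $\sigma$, at most $N$ characters $\zeta^{\psi_{A,\sigma}}$ occur. Extend them to a basis of $\mathbb K^{C_\sigma}$. The product basis satisfies (i).

Suppose a product vector $\bigotimes_\sigma v_\sigma$ lies in both $U_A^\kappa$ and $U_{A'}^\kappa$. For every $\sigma\not\subseteq A\cap A'$ we then have $v_\sigma=\zeta^{\psi_\sigma}$, where $\psi_\sigma=\psi_{A,\sigma}$ if $\sigma\not\subseteq A$, and $\psi_\sigma=\psi_{A',\sigma}$ if $\sigma\not\subseteq A'$. The form
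$$\xi_0+\sum_{\sigma\not\subseteq A\cap A'}\psi_\sigma h_\sigma$$
involves only $A$, and also only $A'$. So it involves only $A\cap A'$. The description of $U^\kappa_{A\cap A'}$ now gives (ii). ∎

For a set function $F$, write $\nabla F=F(S\cup S')+F(S\cap S')-F(S)-F(S')$. We call $F$ *supermodular* if always $\nabla F\ge0$.

**Claim 3.7.** With the other relations fixed, $\Phi_D$ is a supermodular function of $E_\sigma$.

*Proof.* Each $|Y_A|$ is either constant or additive in $E_\sigma$, so $\nabla w_D=0$. If $\sigma\not\subseteq D$ there is nothing more to prove. Otherwise $L_D=\sum_{y\in E_\sigma}L^y$ for fixed subgroups $L^y$. Therefore $-\operatorname{rank}L_D$ is supermodular.

For every positive integer $M$, the function $\log_2|W_D/(L_D+MW_D)|$ is supermodular too. This follows from $|P+Q|\,|P\cap Q|=|P|\,|Q|$ for subgroups of $W_D/MW_D$. Choose $M$ prime to $q$ and divisible by all the finitely many possible values of $2^{\tau_D}$. Then this function equals
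$$\tau_D+(\operatorname{rank}W_D-\operatorname{rank}L_D)\log_2M.$$
So if $\nabla\operatorname{rank}L_D=0$, then $\nabla\tau_D\ge0$. Otherwise $-\nabla\operatorname{rank}L_D\ge1$, while $\nabla\tau_D\ge-2J$. In both cases $\nabla\Phi_D\ge0$. ∎

The next fact is a case of Lorentz's rearrangement inequality [Lo].

**Fact 3.8.** Let $F$ be supermodular on the subsets of $[m]$, and let $S$ contain each element independently with probability $p$. Then $\mathbb EF(S)\le pF([m])+(1-p)F(\emptyset)$.

*Proof.* Adding the elements of $S$ in increasing order gives $F(S)-F(\emptyset)\le\sum_{i\in S}\big(F([i])-F([i-1])\big)$. Take expectations. ∎

*Proof of 3.3.* Put $p_\sigma=n^{-\alpha}$ for edges of $B$, $p_\sigma=1-n^{-\alpha}$ for its other $r$-subsets, and $p_{\{b\}}=|V_b|/q^d$. We compare two drawings.

- In the *independent drawing*, each element of $\Gamma^\sigma$ enters $E_\sigma$ independently with probability $p_\sigma$.
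- In the *clustered drawing*, each preimage of a brick under $h_\sigma$ enters $E_\sigma$ as a whole, independently with probability $p_\sigma$.

In the clustered drawing, no brick is chosen for $\sigma$ with probability at most $\exp(-p_\sigma\lfloor q/N\rfloor^{a_\sigma})$. This is negligible, because $a_\sigma>\alpha d$ for edges and $p_\sigma$ is bounded below otherwise. By 3.6 and the polynomial bound on $|\Phi_D|$, the expectation of $\Phi_D$ in this drawing is negligible.

Pass from the independent drawing to the clustered one, one preimage at a time. By 3.7 and 3.8, the expectation of $\Phi_D$ never decreases. So in the independent drawing $\mathbb E\Phi_D$ has a negligible upper bound. We work in that drawing from now on.

Let $Z_D\subseteq W_D$ be the group of compatible families in $\mathbb Z[Y]$ indexed by $\mathcal L(D)\setminus\{D\}$. It contains $L_D$. We show by induction on $|D|$ that $Z_D/L_D$ is a finite $q$-group, except with negligible probability.

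Let $\mathcal G$ be the event that this holds for all $A\in\mathcal L(D)\setminus\{D\}$. On $\mathcal G$, each map $\mathbb Q[Y_A]\to Z_A\otimes\mathbb Q$ is onto. So rational compatible families can be built one set at a time, in increasing order, and each $A$ contributes the dimension of the kernel of this map. Applying this to each $\mathcal L(A)$ shows that the kernel has dimension $m_A$. Hence $\operatorname{rank}Z_D=w_D$.

It follows that on $\mathcal G$ we have $\Phi_D\ge0$, and $\Phi_D\ge1$ unless $Z_D/L_D$ is a finite $q$-group. The probability of failure at $D$ is therefore at most $\mathbb E\Phi_D+n^{O(1)}\operatorname{Prob}(\neg\mathcal G)$. This completes the induction.

Now condition on $|E_{\{b\}}|=|V_b|$ for all $b$. An integer mean of a binomial distribution is a mode, so this event has probability at least $(q^d+1)^{-|B|}$. After conditioning, $Y$ is distributed up to isomorphism as the family of embeddings in 3.3. Here we use that the $V_b$ are disjoint.

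So for that family the groups $Z_D/L_D$ are finite $q$-groups, except with negligible probability. Its distribution does not depend on $q$. Using two different primes in $[n^{1/d},8n^{1/d}]$, we conclude that the groups are trivial. ∎

To remove the partition we use a standard property of flabby sheaves.

**Fact 3.9.** Let $F'$ be a flabby subpresheaf of $F$. Then $F$ is flabby if and only if $F/F'$ is.

*Proof.* Suppose we have an element of $(F/F')(D)$, together with compatible lifts to $F$ of all its proper restrictions. Then it has a lift with those restrictions. Indeed, the restrictions of an arbitrary lift differ from the given ones by a compatible family in $F'$, and we can correct by an element of $F'(D)$.

This shows that $F$ is flabby if $F/F'$ is. Used repeatedly, it also lifts any compatible family in $F/F'$ below $D$ to a compatible family in $F$. That gives the converse. ∎

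*Proof of 3.2.* Fix disjoint blocks $I_b\subseteq[n]$ of size $\lfloor n/|B|\rfloor$. The *stray part* of an embedding $g$ is its restriction to $\{b:g(b)\notin I_b\}$.

Consider pairs $(s,Z)$, where $s$ is a partial injection from $B$ to $[n]$ with $s(b)\notin I_b$ throughout its domain, and where $\operatorname{ran}s\subseteq Z\subseteq[n]$ and $|Z|\le|B|$. Put $V_b=I_b\setminus Z$, with $s(b)$ added when it is defined. These sets are disjoint. There are polynomially many pairs, so we may assume that 3.3 holds for all of them. Call the resulting flabby presheaves $F_{s,Z}$.

Define a presheaf $Q_{s,Z}$ as follows. At $A\supseteq\operatorname{dom}s$, it is freely generated by the embeddings of $A$ that extend $s$ and send every other $b$ into $I_b\setminus Z$. At all other $A$ it is zero.

We show by induction on $|\operatorname{dom}s|$ that $Q_{s,Z}$ is flabby. Filter $F_{s,Z}$ by the subpresheaves $F^j$ spanned by embeddings whose stray part has size at most $j$, with $F^{-1}=0$. Then
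$$F^j/F^{j-1}=\bigoplus\{Q_{s',Z}:s'\subseteq s,\ |\operatorname{dom}s'|=j\}.$$
By induction and 3.9, $F^{|\operatorname{dom}s|-1}$ is flabby. By 3.9 again, so is the quotient of $F_{s,Z}$ by it, which is $Q_{s,Z}$.

Finally, filter $\mathbb Z[X]$ in the same way. The successive quotients are direct sums of presheaves $Q_{s,\operatorname{ran}s}$. So $\mathbb Z[X]$ is flabby by 3.9. ∎

## 4. Positive amalgamation

For linear programming we need non-negative weights. We obtain them by repeatedly correcting the uniform weighting, an approach used for fractional triangle decompositions in [MS].

**Context 4.1.** Let $A_0\le_sB\in\mathcal K$ with $A_0\ne B$, and let $f\in X_{A_0}$. Put $\mathcal A=\{A\in\mathcal L(B):A_0\subseteq A\ne B\}$. Let $X_A^f$ be the set of embeddings of $A$ extending $f$. Give $\Omega=X_B^f$ the uniform probability measure, and let $P_A$ be conditional expectation given the restriction to $A$.

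**Claim 4.2.** For some $c>0$, almost surely, for all $f$ and all $A,A'\in\mathcal A$,
$$\|P_{A'}P_A-P_{A\cap A'}\|_{L^2\to L^2}\le n^{-c}.$$

*Proof.* Put $C=A\cap A'$, and let $m=2j+1\ge3$ be a large constant. Form a graph $D$ from copies $B_0,\dots,B_m$ of $B$. Glue $B_i$ to $B_{i-1}$ along $A$ for odd $i$ and along $A'$ for even $i$, and add no further edges. Put $S_i=B_{i-1}\cap B_i$. Each vertex outside $C$ lies in at most two copies, and these are consecutive. Hence $S_i\cap S_{i+1}=C$ and $\delta(B_0\cup B_m)=2\delta(B)-\delta(C)$.

We first show that $B_0\cup B_m\le_sD$. For $B_0\subseteq Y\subseteq D$,
$$\delta(Y)=\delta(B)+\sum_{i=1}^m\big(\delta(Y\cap B_i)-\delta(Y\cap S_i)\big).$$
By 2.2(1), each summand with $Y\cap B_i\ne Y\cap S_i$ is at least some $\varepsilon>0$ independent of $m$. In particular $B_0\le_sD$, and by symmetry $B_m\le_sD$. Now let $Y\supsetneq B_0\cup B_m$.

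*Case 1: $Y\cap S_i\ne C$ for all $i$.* The first $m-1$ summands are at least $\varepsilon$. For large $m$ this gives $\delta(Y)>2\delta(B)-\delta(C)$.

*Case 2: $Y\cap S_i=C$ for some $i$.* Let $Y'$ and $Y''$ be the parts of $Y$ in $B_0\cup\dots\cup B_{i-1}$ and in $B_i\cup\dots\cup B_m$. They contain $B_0$ and $B_m$ respectively, at least one of them properly. So $\delta(Y)=\delta(Y')+\delta(Y'')-\delta(C)>2\delta(B)-\delta(C)$.

Now regard $Q=(P_AP_{A'}P_A)^j=P_AP_{A'}\cdots P_A$ as the transition matrix of a walk of $m$ steps on $\Omega$. We apply 2.3 to finitely many pairs, with a common exponent $c'$.

Let $g,g'\in\Omega$ agree on $C$ and have otherwise disjoint images. They define an injection of $B_0\cup B_m$. Each of its extensions to $D$ counted in 2.3 gives a different walk from $g$ to $g'$. By 2.3 for $A,A'\le_sB$, each such walk has probability $(1+O(n^{-c'}))n^{\delta(B)-\delta(D)}$. Therefore
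$$Q(g,g')\ge(1-O(n^{-c'}))\,n^{\delta(C)-\delta(B)}.$$
The same bound holds for $P_C(g,g')$. By 2.3 for $B_0\le_sB_0\cup B_m$, each $g$ has at least $(1-n^{-c'})n^{\delta(B)-\delta(C)}$ such partners $g'$.

Both matrices are stochastic, so every row of $Q-P_C$ has absolute sum $O(n^{-c'})$. This matrix is symmetric, so its operator norm is $O(n^{-c'})$ too. Finally, $Q-P_C=(T^*T)^j$ for $T=P_{A'}P_A-P_C$. Any $c<c'/(2j)$ will do. ∎

A real weighting of a finite set $X$ is *$\eta$-uniform* if its total weight is 1 and each weight is $(1\pm\eta)/|X|$.

**Lemma 4.3.** There are $c,c_1>0$ such that almost surely the following holds for every $f$ and every $\eta\le1$. Each compatible family of $\eta$-uniform weightings $\nu_A$ of $X_A^f$, for $A\in\mathcal A$, consists of the marginals of a $c_1(\eta+n^{-c})$-uniform weighting of $X_B^f$.

*Proof.* Take $c$ small enough for 2.3 and 4.2. The marginal $\mu_A$ of the uniform measure on $\Omega$ is $O(n^{-c})$-uniform by 2.3. Regard $z_A=\nu_A/\mu_A-1$ as a function on $\Omega$. Then
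$$P_Cz_A=z_C\quad(C\subseteq A),\qquad z:=\max_A\|z_A\|_\infty=O(\eta+n^{-c}).$$
It suffices to find $w$ with $P_Aw=z_A$ for all $A$ and $\|w\|_\infty=O(z)$. The required weighting is then $(1+w)/|\Omega|$.

Start with $w=0$, and treat the $z_A$ as residuals. A *step at $A$* adds $z_A$ to $w$, and simultaneously replaces every $z_{A'}$ by $z_{A'}-P_{A'}z_A$. It preserves each sum $P_{A'}w+z_{A'}$ and the compatibility of the residuals. It makes $z_A$ zero, and at most doubles their maximum norm, both in $L^2$ and in $L^\infty$.

A *sweep* performs one step at each member of $\mathcal A$, in an order extending inclusion. Put $N=|\mathcal A|$. Let $y$ be the maximum $L^2$ norm of the residuals at the start of a sweep. Let $y_i$ be the maximum over the first $i$ sets after $i$ steps, so that $y_1=0$.

By 4.2, $\|P_{A'}z_A\|_2\le\|z_{A\cap A'}\|_2+n^{-c}\|z_A\|_2$. If $A'$ has already been treated, so has $A\cap A'$. Hence
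$$y_{i+1}\le2y_i+2^Nn^{-c}y.$$
So for large $n$, a sweep multiplies the maximum $L^2$ norm by at most $n^{-c/2}$.

Since $|\Omega|\le n^{|B|}$, after $j$ sweeps the maximum $L^\infty$ norm is at most
$$z\cdot\min\{2^{Nj},\ n^{|B|-cj/2}\}.$$
Use the first bound for $j\le4|B|/c$ and the second for larger $j$. The sum over $j$ is $O(z)$. Thus the residuals tend to zero, and $w$ converges to a function with the required properties. ∎

## 5. The zero one law

Fix $\alpha<\beta$ and $k$, and let $K$ be as in 2.4. Almost surely, $\mathcal M_n$ satisfies 2.3, 3.2 and 4.3 for all members of $\mathcal K$ with at most $K$ vertices. Assume this, with $n$ large. The next two statements then hold for **every** $H$ with $d_K(H)\le1/\beta$, whatever its size.

**Claim 5.1.** Let $A\subseteq H$ be closed, and let $f$ embed $A$ into $\mathcal M_n$. There is a compatible family of integer weightings $\nu_B$ of $X_B^f$, indexed by the closed $B\supseteq A$, with $\nu_A(f)=1$. There is also such a family with non-negative real weights.

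*Proof.* For integer weights, first define $\nu_B\in\mathbb Z[X_B]$ for all closed $B$, by induction on $|B|$. If $B\subseteq A$, take the unit weight at $f|_B$. Otherwise apply 2.5(2) and 3.2. Then keep only the sets $B\supseteq A$, and discard the embeddings that do not extend $f$. This preserves compatibility.

For real weights, start with the unit weight at $f$ and apply 4.3 by induction on $|B|$. There are at most $K$ sizes. So all the weightings are $O(n^{-c})$-uniform, with a constant independent of $H$, and hence positive. ∎

**Lemma 5.2.** Let $\varphi\in\mathbb L^k$, and let $s$ be a partial assignment of $x_1,\dots,x_k$ in $H$, defined on the free variables of $\varphi$. Let $f$ embed a closed set $A\supseteq\operatorname{ran}s$ into $\mathcal M_n$. Then
$$H\models\varphi[s]\quad\Longrightarrow\quad\mathcal M_n\models\varphi[f\circ s].$$

*Proof.* We use induction on $\varphi$, and may assume $A=\operatorname{cl}(\operatorname{ran}s)$. Write $A[X]=\operatorname{cl}(\operatorname{ran}s\cup X)$. This is defined whenever $|X|\le2k^2$. By 2.3, an embedding of a closed set extends to any larger closed set.

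*Case 1: atoms, negated atoms, conjunctions and disjunctions.* These are immediate.

*Case 2: $\varphi=\exists x_i\,\varphi'$.* Let $b$ be a witness in $H$. Extend $f$ to $A[\{b\}]$ and use the induction hypothesis.

In the remaining cases $\varphi$ is formed from a system $\Sigma$. The induction hypothesis gives:

$(\boxtimes)$ Suppose $s'$ arises from $s$ by reassigning $\bar y$, and $H\models\varphi_i[s']$. If $g\supseteq f$ embeds a closed set containing $\operatorname{ran}s'$, then $\theta_i[g\circ s']\in\Sigma[\mathcal M_n,f\circ s]$.

*Case 3: $\varphi$ is $\ell\in\operatorname{span}_R\Sigma$.* Take the integer family from 5.1. Define an $R$-linear map from the free module on unknowns over $H$ to the one over $\mathcal M_n$ by
$$\Lambda(u(\bar a))=\sum_g\nu_B(g)\,u(g(\bar a)),\qquad B=A[\bar a].$$
By compatibility, any larger closed $B$ gives the same value. Hence $\Lambda(\ell[s])=\ell[f\circ s]$. Also, with $B=A[\operatorname{ran}s']$,
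$$\Lambda(\theta_i[s'])=\sum_g\nu_B(g)\,\theta_i[g\circ s'].$$
By $(\boxtimes)$, $\Lambda$ maps the span of $\Sigma[H,s]$ into the span of $\Sigma[\mathcal M_n,f\circ s]$, as required.

*Case 4: $\varphi$ is $\ell\in\operatorname{cone}\Sigma$.* Repeat Case 3 with the non-negative family.

*Case 5: $\varphi$ says that $\Sigma$ is unsolvable.* We prove the contrapositive. Let $h$ solve $\Sigma[\mathcal M_n,f\circ s]$, with arbitrary values on unconstrained unknowns. For a set $U$ of at most $k$ unknowns of $\Sigma[H,s]$, let $V(U)$ be the set of vertices occurring in them, so $|V(U)|\le k^2$. Let $\mathcal S$ consist of the maps
$$h_{U,g}:u(\bar a)\mapsto h\big(u(g(\bar a))\big)\quad(u(\bar a)\in U),\qquad g\in X^f_{A[V(U)]}.$$
This set is non-empty. Its members are partial solutions: given a constraint $\theta_i[s']$ on unknowns in $U$, extend $g$ to $A[V(U)\cup\operatorname{ran}s']$ and apply $(\boxtimes)$.

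Given $h_{U_0,g_0}\in\mathcal S$, apply 5.1 to $g_0$ to obtain an integer family $\nu$. Let $\omega_U$ be the image of $\nu_{A[V(U_0)\cup V(U)]}$ under the map that restricts $g$ to $A[V(U)]$ and forms $h_{U,g}$. These weightings satisfy the three conditions of 1.1(4). Hence $\Sigma[H,s]$ is solvable. ∎

*Proof of Theorem 1.4.* By the first moment method, $d_K(\mathcal M_n^\beta)\le1/\beta$ almost surely, for any fixed $K$ and $\beta$.

(1) Suppose $\alpha\rho(\psi)>1$. For some $K$, all models of $\psi$ have $d_K>1/\alpha$. So $\psi$ almost surely fails.

Suppose $\alpha\rho(\psi)<1$, with $\psi\in\mathbb L^k$. Choose $\beta>\alpha$ with $\beta\rho(\psi)<1$, and take $K$ from 2.4. There is $H\models\psi$ with $d_K(H)\le1/\beta$. Apply 5.2 with $A=\emptyset$.

(2) It suffices to treat $\forall\bar x\,\psi(\bar x)$ with $\psi\in\mathbb L^k$. Up to isomorphism there are finitely many pairs $(A,s)$, where $s$ maps $\bar x$ onto a graph $A$. Our sentence is the conjunction of the statements
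$$\chi_{A,s}:\qquad\psi[f\circ s]\text{ holds for every embedding }f\text{ of }A.$$
Fix $(A,s)$. Let $\alpha_A$ be the minimum of $|C|/e(C)$ over $C\subseteq A$ with $e(C)>0$, or $\infty$ if there is no such $C$. For $\alpha>\alpha_A$, almost surely $A$ has no embedding, so $\chi_{A,s}$ holds. We claim:

$(\otimes)$ If $\alpha<\beta<\alpha_A$ and $\limsup_n\operatorname{Prob}(\mathcal M_n^\beta\models\chi_{A,s})>0$, then $\mathcal M_n^\alpha\models\chi_{A,s}$ almost surely.

Use Context 2.4, and write $\delta_\beta(C)=|C|-\beta e(C)$. By 2.3, almost surely $A$ has $(1+o(1))n^{\delta_\beta(A)}$ embeddings into $\mathcal M_n^\beta$. An embedding whose image is not closed extends to some $C\supsetneq A$ with $|C|\le K$ and $\delta(C)\le\delta(A)$. Such a $C$ has $e(C)>e(A)$, so
$$\delta_\beta(C)\le\delta_\beta(A)-(\beta-\alpha).$$
By Markov's inequality, almost surely only $o(n^{\delta_\beta(A)})$ embeddings extend in this way.

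So some outcome $H$ of some $\mathcal M_n^\beta$ satisfies $\chi_{A,s}$, has $d_K(H)\le1/\beta$, and contains a closed copy of $A$. Applying 5.2 to this copy proves $(\otimes)$.

Let $\alpha^*$ be the supremum of the $\beta<\alpha_A$ for which the upper limit in $(\otimes)$ is positive, or 0 if there are none. Then $\chi_{A,s}$ is almost surely true on $(0,\alpha^*)$, almost surely false on $(\alpha^*,\alpha_A)$, and almost surely true on $(\alpha_A,\infty)$. Each pair $(A,s)$ thus contributes at most two exceptional exponents. ∎

**Discussion 5.3.**

(1) Exceptional exponents cannot be avoided, as "there is a triangle" shows at $\alpha=1$. They depend on the sentence, and we do not claim that they are rational. For any countable set of sentences, the law holds simultaneously for all $\alpha$ outside a countable set.

(2) In the model of [Sh467], every fixed finite graph almost surely occurs. Sentences of $\mathbb L$ are preserved under embeddings, so there every satisfiable sentence of $\mathbb L$ is almost surely true. We do not know whether 1.4(2) holds in that model.

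(3) We have not been able to prove 1.5 for NP-complete templates $\mathbf T$. Such an extension would give a threshold exponent for every Ramsey-type colouring problem. Our method stops because 3.7 depends on linear structure.

## References

[AR] M. Alekhnovich, A. Razborov, Lower bounds for polynomial calculus: non-binomial case, *Proc. Steklov Inst. Math.* 242 (2003).

[At] A. Atserias, On sufficient conditions for unsatisfiability of random formulas, *J. ACM* 51 (2004).

[BlSh] J. Baldwin, S. Shelah, Randomness and semigenericity, *Trans. Amer. Math. Soc.* 349 (1997).

[Bo] B. Bollobás, Threshold functions for small subgraphs, *Math. Proc. Cambridge Philos. Soc.* 90 (1981).

[Bu] A. Bulatov, A dichotomy theorem for nonuniform CSPs, FOCS 2017.

[CZ] L. Ciardo, S. Živný, Approximate graph colouring and crystals, SODA 2023.

[DGH] A. Dawar, E. Grädel, B. Holm, E. Kopczyński, W. Pakusa, Definability of linear equation systems over groups and rings, *Log. Methods Comput. Sci.* 9 (2013).

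[DHK] B. DeMarco, A. Hamm, J. Kahn, On the triangle space of a random graph, *J. Comb.* 4 (2013).

[DK] Q. Dubroff, J. Kahn, On the $H$-space of a random graph, arXiv:2410.06421.

[GJ] J. Graver, W. Jurkat, The module structure of integral designs, *J. Combin. Theory Ser. A* 15 (1973).

[GMS] M. Golshani, M. Mirabi, S. Shelah, Path logics and the 0–1 law I, arXiv:2612.18901.

[HKP] C. Hoffman, M. Kahle, E. Paquette, The threshold for integer homology in random $d$-complexes, *Discrete Comput. Geom.* 57 (2017).

[IH] Integer homology of random flag complexes and bouquets of 3-spheres, arXiv:2612.49161.

[JS] F. Joos, Z. Smith, Fractional clique decompositions in random hypergraphs, arXiv:2609.29943.

[KMN] B. Kolesnik, T. Makai, R. Nenadov, X. Pérez-Giménez, P. Prałat, M. Zhukovskii, The critical activation density in graph bootstrap percolation, arXiv:2605.15066.

[KV92] Ph. Kolaitis, M. Vardi, Infinitary logics and 0–1 laws, *Inform. and Comput.* 98 (1992).

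[KV95] Ph. Kolaitis, M. Vardi, On the expressive power of Datalog: tools and a case study, *J. Comput. System Sci.* 51 (1995).

[Lo] G. G. Lorentz, An inequality for rearrangements, *Amer. Math. Monthly* 60 (1953).

[Mc] M. McArthur, The asymptotic behavior of $L^k_{\infty\omega}$ on sparse random graphs, in *Logic and Random Structures*, DIMACS 33 (1997).

[MS] G. Mahabaduge, M. Simkin, On fractional triangle decompositions of random graphs, preprint (2025).

[OC] A. Ó Conghaile, Cohomology in constraint satisfaction and structure isomorphism, MFCS 2022.

[Sh467] S. Shelah, Zero one laws for graphs with edge probabilities decaying with distance. Part I, arXiv:math/9606226.

[Sh517] S. Shelah, Zero-one laws for graphs with edge probabilities decaying with distance. Part II, arXiv:math/0404239.

[Sh1061] S. Shelah, On failure of 0–1 laws, arXiv:2108.03846.

[Sh1062] S. Shelah, Failure of 0–1 law for sparse random graph in strong logics, arXiv:1706.01226.

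[ShSp] S. Shelah, J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988).

[Sp] J. Spencer, Counting extensions, *J. Combin. Theory Ser. A* 55 (1990).

[UA] Universal algorithms for the Constraint Satisfaction Problem, arXiv:2612.39321.

[Wi] R. Wilson, The necessary conditions for $t$-designs are sufficient for something, *Utilitas Math.* 4 (1973).

[Zh] D. Zhuk, A proof of the CSP dichotomy conjecture, *J. ACM* 67 (2020).
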